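\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The threshold for dimension drop]{The threshold for dimension drop on non-flat Ahlfors regular boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\Omega\subseteq\R^{d+1}$ has an Ahlfors $s$-regular boundary whose bilateral $\beta$-numbers are at least $\beta$, then harmonic measure has dimension less than $s$ for all $s$ above some threshold. We prove that the optimal threshold is $d-\beta^{d+o(1)}$. For $d\geq3$ we determine its distance from $d$, and the size of the drop at $s=d$, up to constant factors.
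\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks when the harmonic measure $\omega_\Omega$ of a domain $\Omega\subseteq\R^{d+1}$ has smaller dimension than $\partial\Omega$. Here $\dim\omega_\Omega$ is the least Hausdorff dimension of a Borel set of full measure. It is at most $1$ in the plane \cite{Mak85,JW88}. In higher dimensions it stays away from $d+1$ \cite{Bou87} but can exceed $d$ \cite{Wol95}. A \emph{dimension drop}, meaning $\dim\omega_\Omega<\dim\partial\Omega$, is known for many recursively defined Cantor sets \cite{Car85,Vol93,Bat96}.

Azzam \cite{Azz20} replaced the recursive structure by two geometric conditions on $\Sigma=\partial\Omega$, imposed for all $x\in\Sigma$ and $0<r<\diam\Sigma$. The first is Ahlfors regularity of $\sigma=\cH^s|_\Sigma$:
\begin{equation}\label{e:adr}
C_1^{-1}r^s\leq\sigma(B(x,r))\leq C_1r^s .
\end{equation}
The second is uniform non-flatness: for every $d$-plane $V$,
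\begin{equation}\label{e:beta}
\sup_{y\in\Sigma\cap B(x,r)}\dist(y,V)+\sup_{y\in V\cap B(x,r)}\dist(y,\Sigma)\geq\beta r .
\end{equation}
By compactness he found $s_0<d$ and $\kappa<1$, depending on $d$, $C_1$ and $\beta$, such that $\dim\omega_\Omega<\kappa s$ whenever $s>s_0$.

Some threshold is needed. David, Jeznach and Julia \cite{DJJ23} constructed regular planar sets of small dimension with $\omega_\Omega$ comparable to $\sigma$. Cai, Jeznach and Tolsa \cite{CJT26} have since done this in the plane for every $s\in(0,1)$.

Explicit thresholds are also known. Pathak \cite{Pat26} obtained one with $d-s_0$ exponentially small in $1/\beta$. Cai and Tolsa \cite{CT26} proved that $s_0=1-c\beta^2$ works in the plane, and indicated how their method gives $s_0=d-c_\ve\beta^{d+\ve}$ for $d\geq2$ and any $\ve>0$. They also have a quadratic threshold under a different, $L^2$, non-flatness condition, which we do not consider. These results give no estimate for the size of the drop, and they leave open which power of $\beta$ is correct.

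We find the correct power in every dimension. For $0<\beta\leq\frac12$ put
\[
\varphi_1(\beta)=\beta^2,\qquad \varphi_2(\beta)=\frac{\beta^2}{\log(1/\beta)},\qquad \varphi_d(\beta)=\beta^d\quad(d\geq3).
\]

\begin{maintheorem}
For $d\geq1$ and $C_1\geq1$ there is $c=c(d,C_1)>0$ with the following property. Let $0<\beta\leq\frac12$, and let $\Omega\subseteq\R^{d+1}$ be a domain whose boundary satisfies \eqref{e:adr} and \eqref{e:beta}.
\begin{itemize}
\item[(a)] If $s>s_0:=d-c\,\varphi_d(\beta)$, then
\[
\dim\omega_\Omega\leq s-c\,(s-s_0).
\]
\item[(b)] If $d=1$ and
\[
s\geq1-\frac{c\,\beta}{\log^{13}(1/\beta)},
\]
then $\dim\omega_\Omega\leq\kappa s$ for some $\kappa=\kappa(C_1,\beta)<1$.
\end{itemize}
\end{maintheorem}

The next theorem supplies matching examples. Its first part extends the theorem of \cite{CJT26} to all dimensions.

\begin{theorem}\label{t:ex}
Let $d\geq1$. There are $C_1,C,\beta_0>0$, depending only on $d$, such that the following compact sets $K\subseteq\R^{d+1}$ exist. In each case $\Omega=\R^{d+1}\setminus K$ is a domain with boundary $K$.
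\begin{itemize}
\item[(a)] For every $s\in(d-1,d)$, an Ahlfors $s$-regular set with $\omega_\Omega$ comparable to $\cH^s|_K$.
\item[(b)] For every $\beta\in(0,\beta_0)$, a set satisfying \eqref{e:adr} and \eqref{e:beta} with some $s\in[d-C\beta^d,d)$, for which $\omega_\Omega$ is comparable to $\cH^s|_K$.
\item[(c)] For every $\beta\in(0,\beta_0)$, a set satisfying \eqref{e:adr} and \eqref{e:beta} with $s=d$, for which $\dim\omega_\Omega\geq d-C\beta^d$.
\end{itemize}
\end{theorem}

Thus, for fixed large $C_1$, the optimal value of $d-s_0$ obeys the following bounds, up to constants, as $\beta\to0$.
\[
\begin{array}{c|c|c|c}
 &\text{lower, \cite{CT26}}&\text{lower, Main Theorem}&\text{upper, Theorem \ref{t:ex}}\\ \hline
d=1&\beta^2&\beta/\log^{13}(1/\beta)&\beta\\
d=2&\beta^{2+\ve}&\beta^2/\log(1/\beta)&\beta^2\\
d\geq3&\beta^{d+\ve}&\beta^d&\beta^d
\end{array}
\]
For $s=d\geq3$, the smallest possible drop is also comparable to $\beta^d$. For $s>d$, the proof gives $\dim\omega_\Omega\leq s-c(s-d)$ without using \eqref{e:beta}.

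As in \cite{Bat96,Azz20}, an argument of Bourgain reduces the Main Theorem to showing that the density of $\omega_\Omega$ cannot stay nearly constant for too many scales. As in \cite{CT26}, we treat an $s$-regular set as $d$-regular over $1/|s-d|$ scales. For (a), we use an estimate on the second derivatives of the Green function, of the kind in \cite{LV07,HLMN17}, to find a Lipschitz graph which follows $\Sigma$ for many scales. Dorronsoro's theorem then limits the number of non-flat scales. We allow the density to misbehave on a fixed small proportion of $\Sigma$, and this is what gives a drop of the right size.

Square function estimates of this type stop at $\beta^2$, so (b) needs a different argument. We start near a point where the gradient of the Green function is almost maximal, a device familiar from free boundary problems \cite{AC81}. There we build a superharmonic function which records both the gradient and the part of $\Sigma$ hidden behind the graph. Near an approximate minimum of this function, flatness can be improved until it is almost linear in $1-s$.

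The examples replace a body by many small copies of itself, placed on its boundary. The idea of using a large number of children on a circle is from \cite{CJT26}, and the screening effect behind it is that of a Faraday cage \cite{CHH15}. In \cite{CJT26} the positions of the children are corrected to make a potential constant. We correct their number instead, which needs only the maximum principle. To get \eqref{e:beta} we add bumps to the body at many scales, in the spirit of \cite{LV91,Wol95}.

We have not determined the logarithmic factors for $d=1,2$, and we have not tried to optimize the exponent $13$.

\section{Preliminaries}

Balls $B(x,r)$ are closed. We write $x=(x',x_{d+1})$ and $e=e_{d+1}$, and $|A|$ is Lebesgue measure. The notation $a\lec b$ means $a\leq Cb$, and $a\sim b$ means $a\lec b\lec a$.

Until Section \ref{s:ex}, $\Sigma=\partial\Omega$ satisfies \eqref{e:adr} with $d-\frac12\leq s\leq d+1$, and constants depend only on $d$ and $C_1$ unless we indicate otherwise. Put
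\[
\delta(x)=\dist(x,\Sigma),\qquad\alpha=s-d+1 .
\]
Fix a pole $p_0\in\Omega$. Let $\omega$ be the harmonic measure and $g$ the Green function with this pole, with $g$ extended by zero. Away from $p_0$, the function $g$ is continuous and $\Delta g=\omega$. Let $r_\Omega=\frac1{100}\min\{\diam\Sigma,\delta(p_0)\}$.

The following standard estimates hold because \eqref{e:adr} implies the capacity density condition; see \cite[Section 2]{Azz20}.

\begin{lemma}\label{l:cdc}
There is $\gamma\in(0,1)$ such that, for $\xi\in\Sigma$ and $0<r\leq r_\Omega$,
\[
\omega(B(\xi,r))\lec r^{d-1}\sup_{B(\xi,2r)}g,\qquad r^{d-1}\sup_{B(\xi,r)}g\lec\omega(B(\xi,4r)),
\]
and every continuous subharmonic $w\geq0$ on $B(\xi,2r)$ which vanishes on $\Sigma$ satisfies
\begin{equation}\label{e:holder}
w(x)\lec(\delta(x)/r)^\gamma\sup_{B(\xi,2r)}w,\qquad x\in B(\xi,r).
\end{equation}
\end{lemma}

The next statement combines the weak-type maximal inequality of Hunt and Wheeden with Dahlberg's theorem that harmonic measure in a Lipschitz domain is $A_\infty$ with respect to surface measure.

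\begin{theorem}[\cite{HW68,Dah77}]\label{t:lip}
Let $D$ be a Lipschitz domain with $\diam D\sim\dist(x_*,D^c)\sim1$. Let $H\geq0$ be harmonic in $D$ and continuous on $\overline D$. The subset of $\partial D$ where the nontangential maximal function of $H$ is at least $\lambda$ has surface measure at most $C(H(x_*)/\lambda)^c$. The constants depend only on $d$ and the Lipschitz character of $D$.
\end{theorem}

For $\Gamma:\R^d\to\R$ and a dyadic cube $R\subseteq\R^d$ of side $\ell(R)$, let
\[
\beta_1(R)=\inf_{L\text{ affine}}\ \ell(R)^{-d-1}\int_{3R}|\Gamma-L| .
\]

\begin{theorem}[\cite{Dor85}]\label{t:dor}
If $\Gamma$ is $1$-Lipschitz, then $\sum_{R\subseteq R_0}\beta_1(R)^2|R|\lec|R_0|$ for every dyadic cube $R_0$.
\end{theorem}

In the plane we use the two-constants theorem \cite{GM05}: if $F$ is holomorphic, $|F|\leq1$, and $|F|\leq\ve\leq1$ on a boundary set of harmonic measure at least $m$ at $z$, then $|F(z)|\leq\ve^m$.

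\section{Lipschitz graphs}

The first lemma builds a graph from a harmonic function whose gradient is almost constant on average.

\begin{lemma}\label{l:graph}
For $\Lambda\geq1$ there are $\lambda,\eta_0>0$ such that the following holds, with all constants depending only on $d$ and $\Lambda$. Let $u$ be continuous and $\psi>0$ be $\frac1{100}$-Lipschitz on $B(0,20)$. Suppose $u$ and $H$ are harmonic in $O=\{|x|<20:u>\psi\}$, and
\begin{gather*}
|\nabla u|\leq\Lambda\quad\text{and}\quad|\nabla u-e|^2\leq H\quad\text{in }O,\\
u(e)=1,\qquad\psi(e)\leq\tfrac1{100},\qquad H(e)\leq\eta\leq\eta_0 .
\end{gather*}
For $|x'|\leq1$, descend vertically from $(x',1)$, and let $k(x')$ be the first height at which $H=\lambda$ or $u=10\psi$. Put
\[
\Gamma(y')=\inf_{|x'|\leq1}\big(k(x')+|y'-x'|\big),\qquad D=\{|y'|<1,\ \Gamma(y')<y_{d+1}<1\}.
\]
Then $-0.03\leq k<\frac12$, and:
\begin{itemize}
\item[(i)] $\overline D\subseteq O$, $|\nabla u-e|\leq\frac1{100}$ on $\overline D$, and $H\lec\eta$ on $\overline D\cap\{y_{d+1}\geq\frac12\}$;
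\item[(ii)] $0\leq k(x')-\Gamma(x')\leq2u(x',k(x'))$ for $|x'|<1$;
\item[(iii)] $|\{|x'|\leq\frac12:H(x',k(x'))=\lambda\}|\lec\eta^c$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $x\in B(0,10)$ \emph{good} if $10\psi(x)\leq u(x)\leq2$ and $H(x)\leq\lambda$. Let
\[
C(x)=\{z:|z'-x'|\leq3u(x),\ |z_{d+1}-x_{d+1}|\leq u(x)/2\}.
\]
We claim that for good $x$,
\begin{equation}\label{e:cyl}
u-\psi\geq u(x)/4,\qquad H\lec H(x),\qquad|\nabla u-e|\leq\tfrac1{100}\qquad\text{on }C(x).
\end{equation}
Move along a segment from $x$ to a point of $C(x)$. As long as the third inequality holds, integrating it gives the first. The segment then stays at distance $\gec u(x)$ from $\partial O$, so Harnack's inequality gives the second. This gives $|\nabla u-e|\lec\sqrt\lambda$, which is a strict improvement of the third inequality if $\lambda$ is small. The claim follows by continuity.

Apply \eqref{e:cyl} at $e$. Where $|x'|\leq1$ and $\frac12\leq x_{d+1}\leq1$, we get $H\lec\eta$ and $10\psi<u\leq1.01$. So $k<\frac12$ if $\eta_0$ is small. Every point of a descent is good, so $\partial_{d+1}u\geq0.99$ along it. Hence $k\geq-0.03$, and $u(x',y)\geq0.99(y-k(x'))$ for $k(x')\leq y\leq1$.

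If $y\in D$, there is $x'$ with $|y'-x'|<y_{d+1}-k(x')$. Then $x=(x',y_{d+1})$ is good and $y\in C(x)$. Since $u(x)\geq10\min\psi>0$, (i) follows from \eqref{e:cyl}. Item (ii) holds because $u>0$ and $\partial_{d+1}u\geq0.99$ on $\overline D$. Finally, $\Gamma$ is $1$-Lipschitz, so (iii) follows from Theorem \ref{t:lip} with $x_*=\frac34e$.
\end{proof}

The second lemma bounds the number of scales over which a non-flat set can follow a graph.

\begin{lemma}\label{l:pack}
Assume \eqref{e:beta}, $\diam\Sigma\geq10$, $0<t<1$ and $|s-d|\log\frac1t\leq1$. Suppose $\Gamma$ is $1$-Lipschitz and
\[
Z=\{|x'|\leq\tfrac12:\delta(x',\Gamma(x'))\leq t\}
\]
has at least half the measure of $\{|x'|\leq\frac12\}$. Then $\log\frac1t\lec1/\varphi_d(\beta)$.
\end{lemma}

\begin{proof}
Consider the dyadic cubes $Q\subseteq\R^d$ which meet $Z$ and have side $\ell\in[1000t/\beta,1]$. Each generation contributes at least $|Z|$ to $\sum|Q|$. Since $\log(1000/\beta)\lec1/\varphi_d(\beta)$, it suffices to show $\sum|Q|\lec1/\varphi_d(\beta)$.

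For each $Q$ choose $\xi\in\Sigma$ within $t$ of a point of the graph over $Q$, and let $B_Q=B(\xi,\ell/2)$. This ball projects into $3Q$. Put
\[
D_1(y)=|y_{d+1}-\Gamma(y')|,\qquad D_2(y')=\delta(y',\Gamma(y')).
\]
At least one of the following holds:
\begin{itemize}
\item[(1)] $D_1(y)>\beta\ell/100$ for some $y\in\Sigma\cap B_Q$;
\item[(2)] $D_2(y')>\beta\ell/100$ for some $y'\in3Q$;
\item[(3)] $\sup_{3Q}|\Gamma-L|>\beta\ell/100$ for every affine $L$.
\end{itemize}
Otherwise the graph of some $L$ would violate \eqref{e:beta} in $B_Q$.

In case (1), $D_1$ is $2$-Lipschitz and $t\leq D_1(y)/4\leq\ell/2$. Since $r^s\sim r^d$ for $t\leq r\leq1$, integrating over $B(y,D_1(y)/4)$ gives
\[
\int_{2B_Q\cap\{D_1>\beta\ell/200\}}D_1^{-d}\,d\sigma\gec1 .
\]
The balls $2B_Q$ of one generation have bounded overlap, and the union of all of them has $\sigma$-measure $\lec1$. The sum of $\ell^d$ over dyadic $\ell<200D_1/\beta$ is $\lec(D_1/\beta)^d$. So these cubes satisfy $\sum|Q|\lec\beta^{-d}\lec1/\varphi_d(\beta)$. Case (2) is the same, with $D_2$ and Lebesgue measure on $\R^d$.

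In case (3), let $L_R$ be a minimizer for $\beta_1(R)$, and choose $x\in3Q$ with $|\Gamma(x)-L_Q(x)|>\beta\ell/100$. Let $R_0=Q$, and for $i\geq1$ let $R_i\ni x$ be the dyadic cube of side $2^{-i}\ell$. Averaging over $R_i$ gives
\begin{gather*}
|L_{R_i}(x)-L_{R_{i-1}}(x)|\lec2^{-i}\ell\,(\beta_1(R_i)+\beta_1(R_{i-1})),\\
|\Gamma(x)-L_{R_i}(x)|\lec2^{-i}\ell .
\end{gather*}
Choose $m$ so that $2^{-m}$ is comparable to a small multiple of $\beta$. Then
\begin{equation}\label{e:chain}
\sum_{i=0}^m2^{-i}\beta_1(R_i)\geq c\beta .
\end{equation}
Each pair $(i,R_i)$ arises from boundedly many $Q$.

If $d\neq2$, put $w_i=2^{i(d-2)/2}$. The Cauchy--Schwarz inequality gives
\[
\beta^2|Q|\lec\Big(\sum_{i=0}^mw_i\Big)\sum_{i=0}^mw_i\,\beta_1(R_i)^2|R_i| .
\]
By Theorem \ref{t:dor}, $\sum|Q|\lec\beta^{-2}(\sum_iw_i)^2\lec1/\varphi_d(\beta)$.

If $d=2$, discard the terms of \eqref{e:chain} which are less than $c\beta/(2m+2)$. Then $\beta|Q|\lec\sum2^i\beta_1(R_i)|R_i|$, and every remaining term has $2^i\lec m\beta_1(R_i)/\beta$. Sum over $Q$, first summing over $i$ for each fixed cube $R$. This gives
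\[
\beta\sum|Q|\lec\frac m\beta\sum_R\beta_1(R)^2|R|\lec\frac{\log(1/\beta)}\beta .\qedhere
\]
\end{proof}

\section{Constant density cannot last for many scales}

Let $C_2=2^{d+2}C_1$.

\begin{definition}
Let $0<t\leq\frac12$ and $0<\tau<1$. We call $\Omega$ \emph{$(t,\tau)$-balanced} if the following holds after a translation and a dilation. We have $0\in\Sigma$ and $r_\Omega\geq100$. There are a positive multiple $u$ of $g$ and a Borel set $E\subseteq\Sigma\cap B(0,10)$ with $\sigma(B(0,10)\setminus E)\leq\tau$, such that $\mu=\Delta u$ satisfies
\[
C_2^{-1}r^s\leq\mu(B(x,r))\leq C_2r^s\qquad\text{for }x\in E,\ t\leq r\leq100 .
\]
\end{definition}

We begin with three estimates for a balanced domain. We take $\tau$ so small that $\sigma(E\cap B(0,\frac12))\gec1$. Put $\rho(x)=t+\dist(x,E)$. By Lemma \ref{l:cdc} and interior estimates,
\begin{equation}\label{e:upper}
u(x)+\delta(x)|\nabla u(x)|+\delta(x)^2|\nabla^2u(x)|\lec u(x)\lec(\delta(x)/R)^\gamma R^\alpha
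\end{equation}
whenever $x\in B(0,6)\setminus\Sigma$ and $\rho(x)\leq R\leq10$.

Next, for $\xi\in E\cap B(0,1)$ and $t\leq r\leq1$, there is $x_0\in B(\xi,2r)$ with
\begin{equation}\label{e:point}
\delta(x_0)\sim r,\qquad u(x_0)\sim r^\alpha,\qquad|\nabla u(x_0)|\sim r^{\alpha-1}.
\end{equation}
Indeed, the maximum of $u$ on $B(\xi,2r)$ is $\gec r^\alpha$ by Lemma \ref{l:cdc}. By \eqref{e:upper}, $u$ is at most half this maximum at points of the ball where $\delta\leq cr$. Move from a maximum point towards $\xi$ until $\delta=cr$. The mean value theorem gives a point on the way with $|\nabla u|\gec r^{\alpha-1}$, and \eqref{e:upper} gives the remaining bounds.

Finally, let $0<\theta<\frac14$. Since $\delta$ and $\rho$ are Lipschitz, there is a smooth function with values in $[0,1]$ which equals $1$ where $\delta\geq\theta\rho$, vanishes where $\delta\leq\theta\rho/4$, and has $j$th derivatives $\lec_\theta\rho^{-j}$ for $j\leq2$. Let $\chi$ be its product with a fixed cutoff which equals $1$ on $B(0,4)$ and is supported in $B(0,5)$. On $S_\theta=\{x\in B(0,5):\theta\rho/4\leq\delta\leq\theta\rho\}$ we have
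\begin{equation}\label{e:trans}
\int_{S_\theta}\rho^{s-d-1+\ve}\,dx\lec_\theta\int_{B(0,10)}\rho^\ve\,d\sigma\lec\tau+t^\ve,\qquad0\leq\ve\leq1 .
\end{equation}
To see this, note that for $x\in S_\theta$ the ball $B(x,2\delta(x))$ has $\sigma$-measure $\sim_\theta\rho(x)^s$, and $\rho\sim\rho(x)$ on it. Now use Fubini's theorem and the fact that $\rho=t$ on $E$.

\begin{lemma}\label{l:big}
There are $\tau_1>0$ and $K_1\geq1$ such that, if $s>d$, then $\Omega$ is not $(\exp(-K_1/(s-d)),\tau_1)$-balanced.
\end{lemma}

\begin{proof}
Suppose it is, and let $\ve=s-d$. Then $t\leq t^\ve=\exp(-K_1)$. Let $r$ be a small constant, chosen before $K_1$ and $\tau_1$, so that we may assume $t\leq r$.

If $\ve\geq\gamma/2$, we use the touching ball of \cite[Lemma 4.1]{Azz20}. Take $x_0$ from \eqref{e:point} at scale $1$. Let $\zeta\in\Sigma$ be nearest to $x_0$, and let $x\in[\zeta,x_0]$ have $|x-\zeta|=r$. Harnack's inequality in $B(x_0,\delta(x_0))$ gives $u(x)\gec r$. If $\tau_1$ is small, then $E$ meets $B(\zeta,r)$, so $u(x)\lec r^{1+\gamma/2}$ by \eqref{e:upper}. This is a contradiction.

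If $\ve<\gamma/2$, take $x_0$ from \eqref{e:point} at scale $r$. Choose $\theta\sim1$ so that $\delta>\theta\rho$ on $B_0=B(x_0,\delta(x_0)/2)$. Let $G$ be the Green function of $\{|x|<6\}\setminus\Sigma$. The maximum principle gives $G(x_0,\cdot)\lec_ru$ outside $B_0$. Applying \eqref{e:holder} in each variable gives $G(x_0,y)\lec r^\gamma\delta(y)^\gamma$ for $4\leq|y|\leq5$.

By \eqref{e:upper}, $|\Delta(\chi\nabla u)|\lec\rho^{\ve-2}$ on $S_\theta$. Outside $S_\theta$ it is $\lec\delta^{\ve-1}$, and it vanishes unless $4\leq|y|\leq5$. Therefore
\begin{align*}
r^{\gamma/2}\lec|\nabla u(x_0)|&\leq\int G(x_0,y)\,|\Delta(\chi\nabla u)|\,dy\\
&\lec C(r)\int_{S_\theta}\rho^{2\ve-1}+r^\gamma\int_{B(0,5)}\delta^{\gamma+\ve-1}\\
&\lec C(r)\big(\tau_1+\exp(-K_1)\big)+r^\gamma .
\end{align*}
We used \eqref{e:trans} and the bound $|B(0,5)\cap\{\delta\leq\ell\}|\lec\ell^{1-\ve}$, which follows from \eqref{e:adr}. Choosing $r$, and then $\tau_1$ and $K_1$, gives a contradiction.
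\end{proof}

\begin{lemma}\label{l:nonflat}
There are $\tau_2>0$ and $K_2\geq1$ such that the following holds. If \eqref{e:beta} holds, $|s-d|\log\frac1t\leq1$, and $\Omega$ is $(t,\tau_2)$-balanced, then $\log\frac1t\leq K_2/\varphi_d(\beta)$.
\end{lemma}

\begin{proof}
Now $r^s\sim r^d$ and $r^\alpha\sim r$ for $t\leq r\leq100$. Let $a>0$ be a small constant, fixed below. By \eqref{e:upper} there is $\theta=\theta(a)$ such that, for $x\in B(0,4)$ and $t\leq r\leq1$,
\begin{equation}\label{e:above}
u(x)>a(\rho(x)+r)\ \Longrightarrow\ \delta(x)\geq\theta(\rho(x)+r)\text{ and }|\nabla u(x)|\lec_a1 .
\end{equation}
Since $\Delta|\nabla u|^2=2|\nabla^2u|^2$ off $\Sigma$, integration by parts and \eqref{e:trans} give
\begin{equation}\label{e:carleson}
2\int\chi u|\nabla^2u|^2=\int|\nabla u|^2(2\nabla\chi\cdot\nabla u+u\Delta\chi)\lec_a1+\int_{S_\theta}\rho^{-1}\lec_a1 .
\end{equation}

Let $A$ be a large constant and $N$ a large integer depending on $a$ and $A$. Take $\tau_2\leq1/N$, and put $q=t^{1/N}$ and $r_j=q^j$. We may assume that $q$ is smaller than any given constant, since otherwise $\log\frac1t\lec1$. For $\xi\in E\cap B(0,1)$ and $1\leq j<N$, let
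\[
I_j(\xi)=r_j^{-d}\int_{B(\xi,Ar_j)\cap\{\delta\geq\theta(\rho+r_{j+1})\}}u|\nabla^2u|^2\,dx+r_j^{-d}\sigma(B(\xi,Ar_j)\setminus E).
\]
A point in the domain of integration has $\theta r_{j+1}\leq\delta\leq Ar_j$, and this holds for at most three values of $j$. So \eqref{e:carleson} and Fubini's theorem give $\sum_j\int I_j\,d\sigma\lec_{a,A}1$. Fix $j$ and $\xi$ with $I_j(\xi)\lec_{a,A}1/N$.

Take $x_0$ from \eqref{e:point} for $\xi$ and $r_j$, and let $\ell=u(x_0)/|\nabla u(x_0)|\sim r_j$. We choose $A$ so that $B(x_0,21\ell)\subseteq B(\xi,Ar_j/2)$. Put $\psi=a(\rho+r_{j+1})$. Divide lengths by $\ell$, divide $u$ and $\psi$ by $u(x_0)$, and apply a rigid motion so that $x_0=e=\nabla u(e)$. For small $a$, the function $\psi$ satisfies the hypotheses of Lemma \ref{l:graph}, and \eqref{e:above} gives $|\nabla u|\leq\Lambda(a)$ in $O$. Let $G_O$ be the Green function of $O$, and define the harmonic function
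\[
H=|\nabla u-e|^2+2\int_OG_O(\cdot,y)|\nabla^2u(y)|^2\,dy .
\]
Outside a small ball about $e$, the maximum principle gives $G_O(e,\cdot)\lec_au$. Inside that ball, $|\nabla^2u|^2$ is controlled by its average over the double ball, where $u\sim1$. Hence
\[
H(e)\lec_a\int_Ou|\nabla^2u|^2\lec_a1/N,
\]
and Lemma \ref{l:graph} applies.

Consider a stopping point $x=(x',k(x'))$ with $|x'|\leq\frac12$ and $u(x)=10\psi(x)$. There $\delta\lec u/|\nabla u|\lec\psi$, with constants independent of $a$. We fix $a$ so small that, in the original units, $\delta(x)\leq(\rho(x)+r_{j+1})/100$. Let $R=\dist(x,E)$, also in the original units.

If $R>r_{j+1}$, then $\delta(x)\leq0.03R$, so $\sigma(B(x,R/2)\setminus E)\gec R^d$. Thus the projection of $\sigma|_{B(\xi,Ar_j)\setminus E}$ to $\R^d$ has Hardy--Littlewood maximal function $\gec1$ at $x'$. In the new units, such $x'$ form a set of measure $\lec1/N$.

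If $R\leq r_{j+1}$, then $u(x)+\delta(x)\lec q$ in the new units. By Lemma \ref{l:graph}(ii), $\delta(x',\Gamma(x'))\leq Cq$.

By Lemma \ref{l:graph}(iii), the second case occurs for at least half of the $x'$ once $N$ is large. Lemma \ref{l:pack}, with $Cq$ in place of $t$, gives $\log\frac1t=N\log\frac1q\lec1/\varphi_d(\beta)$.
\end{proof}

\section{Almost linear flatness in the plane}

In this section $d=1$, and we identify $\R^2$ with $\mathbb C$.

\begin{lemma}\label{l:plane}
Let $T$ be large, $t=\exp(-T)$ and $|s-1|\leq1/T$. If \eqref{e:beta} holds and $\Omega$ is $(t,t^2/C_2)$-balanced, then $\beta\lec T^{-1}\log^{13}T$.
\end{lemma}

\begin{proof}
Put $L=\log T$. Every point of $\Sigma\cap B(0,9)$ is within $t$ of $E$. So $\mu(B(y,r))\sim r$ for all such points $y$ and $2t\leq r\leq50$. By \eqref{e:upper}, $u\lec\delta+t$ on $B(0,4)$. In particular $|\nabla u|\lec1$ on $B(0,4)\cap\{u\geq t^{3/4}\}$.

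\smallskip
\emph{Step 1: an almost maximal gradient.}
Let $\eta>0$ be a small constant, fixed in Step 2. Let $N=\lceil C/\eta\rceil$ with $C$ large, and let $q=t^{1/(4N)}$. Start from a point $x_0$ given by \eqref{e:point} with $r=t^{1/4}$. Whenever there is a point $x$ with
\[
|x-x_0|\leq\frac{21u(x_0)}{|\nabla u(x_0)|},\qquad u(x)>qu(x_0),\qquad|\nabla u(x)|>(1+\eta)|\nabla u(x_0)|,
\]
replace $x_0$ by $x$. Since $\delta(x_0)\lec u(x_0)$, such a step has $u(x)\lec u(x_0)$. So during the first $N$ steps we have $t^{1/2}\lec u\leq C^Nt^{1/4}$, and for large $T$ we remain in $B(0,4)$. The gradient is bounded there, so the process stops in fewer than $N$ steps.

Normalize at the final point, by a similarity and by multiplying $u$ by a constant, so that
\begin{gather*}
u(i)=1,\qquad\nabla u(i)=(0,(1+\eta)^{-1}),\\
|\nabla u|\leq1\quad\text{on }O=\{|z|<20:u>q\}.
\end{gather*}
In $B(0,20)$ we still have $u\lec\delta+q$, and $\mu(B(y,r))\sim r$ for $y\in\Sigma$ and $q\leq r\leq20$.

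The function $f=\partial_2u+i\partial_1u$ is holomorphic off $\Sigma$. Put $h=1-\re f$. Since $|f|\leq1$ on $O$, we have $|f-1|^2\leq2h$ there. Apply Lemma \ref{l:graph} with $H=2h$, $\psi=q$ and $\Lambda=1$, and let $D$ be the resulting domain. Let $\Phi$ be the primitive of $f$ on $\overline D$ with $\Phi(i)=i$. Then $\im\Phi=u$. Any $z,z'\in\overline D$ are joined in $\overline D$ by a path of length at most $3|z-z'|$, so
\begin{equation}\label{e:bilip}
|\Phi(z)-\Phi(z')-(z-z')|\leq0.03|z-z'| .
\end{equation}

\smallskip
\emph{Step 2: extending $h$ to a superharmonic function.}
Let $U$ be the component of $\{z\in D:h<\sqrt\eta\}$ which contains $D\cap\{\im z>\frac12\}$. Let
\[
\mathcal R=\{|\re\zeta|<\tfrac12,\ 20q<\im\zeta<\tfrac9{10}\}.
\]
We claim that if $z\in\overline U$ and $\Phi(z)\in\mathcal R$, then $z\in D$.

First let $z\in U$ with $|\re z|\leq0.6$, and let $z_1\in D$ lie vertically above $z$. We show that
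\begin{equation}\label{e:ancestor}
|f(z_1)-1|\lec\eta^c .
\end{equation}
By Lemma \ref{l:graph}(i) we may assume $\im z_1\leq\frac12$. Let $r=\im z_1-\Gamma(\re z_1)$, so that $r\sim\dist(z_1,\partial D)$. A path in $U$ from $z$ to $\frac34i$ has a subarc of diameter $\sim r$ in $B(z_1,2r)$. As $D$ is a Lipschitz domain, the Beurling--Hall estimate \cite[Chapter III]{GM05} shows that this arc has harmonic measure $\gec1$ at $z_1$, relative to its complement in $D$. On the arc $|f-1|^2\leq2\sqrt\eta$, so the two-constants theorem gives \eqref{e:ancestor}.

Now suppose the claim fails at $z$. By \eqref{e:bilip} we have $|\Phi(z)-z|<0.05$, so $z$ lies on the graph of $\Gamma$. By \eqref{e:ancestor} and continuity, $H<\lambda$ on the closed vertical segment from $z$ to height $1$, provided $\eta$ is small. Also $u>20q$ on this segment. So the descent in Lemma \ref{l:graph} does not stop on it. This contradicts $\Gamma\leq k$ and proves the claim.

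Define $\widetilde h$ on $\mathcal R$ to be $h\circ\Phi^{-1}$ on $\Phi(U)$ and $\sqrt\eta$ elsewhere. By the claim, $\widetilde h$ is continuous. It is at most $\sqrt\eta$ and is harmonic where it is smaller, so it is superharmonic. Since $\widetilde h\geq0$ and $\widetilde h(\frac34i)\lec\eta$, there is $\zeta_*$ with
\[
|\re\zeta_*|\leq\tfrac14,\qquad\im\zeta_*=\sqrt q,\qquad\widetilde h(\zeta_*)\lec\eta .
\]
We fix $\eta$ so small that $\widetilde h(\zeta_*)\leq\sqrt\eta/8$. From now on $\eta\sim1$ and $\log\frac1q\sim T$.

\smallskip
\emph{Step 3: adding the hidden mass.}
For $y\in\Sigma\cap B(0,2)$ let
\[
b(y)=\min_{z\in\overline D}\big(|y-z|+u(z)\big).
\]
This function is $1$-Lipschitz and at least $q$. Choose a minimizer $z_y$ in a Borel way, and put $\widehat y=\re\Phi(z_y)+ib(y)$. Then
\begin{equation}\label{e:hat}
|\widehat y-\Phi(z_y)|=|y-z_y|\leq b(y).
\end{equation}
Let $\nu$ be the image of $\mu|_{B(0,2)}$ under $y\mapsto\widehat y$. By \eqref{e:bilip} and \eqref{e:hat}, the preimage of a disc of radius $r$ centered on $\R$ has diameter $\lec r$. It is empty if $r<q$. Hence
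\begin{equation}\label{e:growth}
\nu(B(x,r))\lec r\qquad\text{for }x\in\R,\ r>0 .
\end{equation}
In the upper half-plane define
\[
V(\zeta)=\int\min\Big\{1,\log\Big|\frac{\zeta-\overline w}{\zeta-w}\Big|\Big\}\frac{d\nu(w)}{\im w}.
\]
This function is continuous, nonnegative and superharmonic. By \eqref{e:growth},
\[
V(\zeta)\lec\int\frac{\im\zeta}{|\zeta-\overline w|^2}\,d\nu(w)\lec1 .
\]
So $M=\widetilde h+L^{-5}V$ is nonnegative and superharmonic on $\mathcal R$, and $M(\zeta_*)\leq\sqrt\eta/4$.

The rectangle $\mathcal R$ contains the hyperbolic disc of radius $cT$ about $\zeta_*$. Consider the minima of $M$ over the concentric discs of radii $L^2,2L^2,3L^2,\dots$. Two consecutive minima differ by $\lec L^2/T$. This gives a point $\zeta_0$ and a number $m\leq\sqrt\eta/4$ such that $M(\zeta_0)-m\lec L^2/T$, and $M\geq m$ on the hyperbolic disc of radius $L^2$ about $\zeta_0$.

Let $\ell_j=L^{-3j}\im\zeta_0$ for $1\leq j\leq J=\lceil2L\rceil$. The rectangle
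\[
\{|\re(\zeta-\zeta_0)|<2\im\zeta_0,\ \ell_j<\im\zeta<2\im\zeta_0\}
\]
lies within hyperbolic distance $O(L\log L)$ of $\zeta_0$. By superharmonicity, the average of $M-m$ over the middle half of its base is $\lec L^2/T$. Summing over $j$, we find a single $\xi\in\R$ such that
\begin{equation}\label{e:nearmin}
M(\xi+i\ell_j)-m\lec L^3/T\qquad\text{for }1\leq j\leq J .
\end{equation}
Moreover $M\geq m$ within hyperbolic distance $L^2/2$ of each of these points.

\smallskip
\emph{Step 4: at each scale $\ell_j$, the set $\Sigma$ is close to a curve.}
Fix $j$. Translate $\xi$ to $0$, and divide lengths in both planes, as well as $u$, $\mu$ and $\nu$, by $\ell_j$. This preserves $f$, $M$ and \eqref{e:bilip}--\eqref{e:growth}. Put
\[
\vartheta=L^9/T,\qquad Q_r=\{|\re\zeta|\leq r,\ \vartheta\leq\im\zeta\leq r\}.
\]
Let $\mathcal B$ be the hyperbolic disc of radius $L^2/2$ about $i$. Its Green function satisfies $G_{\mathcal B}(i,\zeta)\gec\im\zeta$ when $|\zeta|\lec1$ and $\im\zeta\gec\vartheta$.

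First, $Q_{100}\subseteq\Phi(U)$. Indeed $i\in\Phi(U)$ by \eqref{e:nearmin}, so otherwise $Q_{100}$ contains a point $\zeta\in\partial\Phi(U)$. Harnack's inequality for $h$ in $O$ and \eqref{e:bilip} give $\widetilde h\geq\sqrt\eta/2$ on $B(\zeta,c\im\zeta)$. So $M-m\gec1$ on this disc. Comparison with the Green function gives $M(i)-m\gec\vartheta$, contrary to \eqref{e:nearmin}.

Second, no point $\widehat y$ lies in $Q_{100}$. Suppose one does. The points of $\Sigma\cap B(y,b(y)/2)$ have $\mu$-mass $\sim b(y)$. Their images have height $\sim b(y)$ and lie within $Cb(y)$ of $\widehat y$. They contribute mass $\gec L^{-5}$ to the Riesz measure of $M$, at points where $G_{\mathcal B}(i,\cdot)\gec b(y)\geq\vartheta$. The Riesz decomposition in $\mathcal B$ gives $M(i)-m\gec L^{-5}\vartheta=L^4/T$, again contrary to \eqref{e:nearmin}.

Let $\Psi=\Phi^{-1}$, and translate the $z$-plane so that $\Psi(i\vartheta)=0$. If $y\in\Sigma\cap B(0,\frac12)$, then $b(y)\leq1$, so $|\widehat y|\leq5$ by \eqref{e:bilip} and \eqref{e:hat}. The previous paragraph then forces $b(y)<\vartheta$. The same conclusion holds if $|\widehat y|\leq0.4$. Using \eqref{e:bilip} and \eqref{e:hat} once more, we get
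\begin{align}
|y|\leq\tfrac12\ &\Longrightarrow\ |\widehat y|\leq0.6,\quad\im\widehat y<\vartheta,\quad|y-\Psi(\re\widehat y+i\vartheta)|\lec\vartheta,\label{e:near}\\
|y|>\tfrac12\ &\Longrightarrow\ |\widehat y|>0.4.\label{e:far}
\end{align}
In the other direction, $\delta\lec u/|\nabla u|$ gives
\begin{equation}\label{e:noholes}
\delta(\Psi(x+i\vartheta))\lec\vartheta\qquad\text{for }-1\leq x\leq1 .
\end{equation}

\smallskip
\emph{Step 5: improving the flatness.}
Let $F=f\circ\Psi=1/\Psi'$, and write $\upsilon=\im\zeta$. Since $|f|\leq1$ on $O$, Cauchy's estimate gives $|F'|\lec1/\upsilon$. Define
\[
a=a_j=\max\Big\{\vartheta,\ \sup_{Q_1}\upsilon^2|F'|\Big\}\lec1 .
\]
Let $p=\Psi'(i)$. Integrating twice gives $|\Psi'-p|\lec a/\upsilon$ on $Q_1$, and then, with \eqref{e:near},
\begin{equation}\label{e:affine}
\begin{aligned}
|\Psi(\zeta)-p\zeta|&\lec aL&&\text{for }\zeta\in Q_1,\\
|y-p\widehat y|&\lec aL&&\text{for }y\in\Sigma\cap B(0,\tfrac12).
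\end{aligned}
\end{equation}
By \eqref{e:near}, \eqref{e:noholes} and \eqref{e:affine}, every point of $\Sigma\cap B(0,\frac12)$ is within $CaL$ of the line $p\R$, and every point of $p\R\cap B(0,\frac12)$ is within $CaL$ of $\Sigma$. Apply \eqref{e:beta} to a ball of radius $\frac14$ centered at a point of $\Sigma$ near $0$. We obtain
\begin{equation}\label{e:betaa}
\beta\lec a_jL .
\end{equation}
We will prove that, for $j<J$,
\begin{equation}\label{e:iterate}
a_{j+1}\lec a_j/L+L^3\vartheta .
\end{equation}
For large $T$ this gives $a_J\lec2^{-J}+L^3\vartheta\lec L^{12}/T$, and the lemma follows from \eqref{e:betaa}.

By Step 4, on $\{|\re\zeta|<10,\ 3\vartheta<\upsilon<10\}$ the truncation in the definition of $V$ is inactive and $M$ is harmonic. There
\[
2\partial_\zeta M=-F'-2iL^{-5}Y,\qquad Y(\zeta)=\int\frac{d\nu(w)}{(\zeta-w)(\zeta-\overline w)} .
\]
Harnack's inequality and \eqref{e:nearmin} give $0\leq M-m\lec L^3/(T\upsilon)$ on $Q_2\cap\{\upsilon\geq4\vartheta\}$. So, by the gradient estimate,
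\begin{equation}\label{e:FY}
|F'+2iL^{-5}Y|\lec\vartheta/\upsilon^2\qquad\text{on }Q_1\cap\{\upsilon\geq8\vartheta\}.
\end{equation}

Write $Y=Y_1+Y_2$, where $Y_1$ comes from $\mu|_{B(0,1/2)}$. By \eqref{e:far} and \eqref{e:growth}, $Y_2$ is holomorphic and $O(1)$ on the full disc $|\zeta|\leq0.3$. Next, $u$ minus the logarithmic potential $\frac1{2\pi}\int_{B(0,1/2)}\log|z-y|\,d\mu(y)$ is harmonic in $|z|<\frac12$, with $L^1$ norm $\lec1$. Hence
\[
A(z)=\int_{B(0,1/2)}\frac{d\mu(y)}{(z-y)^2}-2\pi if'(z)
\]
extends holomorphically to that disc, and $|A|+|A'|\lec1$ for $|z|\leq0.4$. We claim that
\begin{equation}\label{e:Y1}
|Y_1(\zeta)-p^2A(p\zeta)|\lec aL/\upsilon^2\qquad\text{for }|\zeta|\leq0.3,\ \upsilon\geq8\vartheta .
\end{equation}
If $\upsilon\leq CaL$, both terms on the left are $O(1/\upsilon)$, which suffices. Otherwise \eqref{e:affine} gives
\[
\Big|\frac1{(\zeta-\widehat y)(\zeta-\overline{\widehat y})}-\frac{p^2}{(\Psi(\zeta)-y)^2}\Big|\lec\frac{aL}{|\zeta-\widehat y|^3}.
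\]
By \eqref{e:growth} the right side integrates to $O(aL/\upsilon^2)$. Also $|f'(\Psi(\zeta))|\lec|F'(\zeta)|\leq a/\upsilon^2$ and $|A(\Psi(\zeta))-A(p\zeta)|\lec aL$. This proves \eqref{e:Y1}.

Put $A_1(\zeta)=-2iL^{-5}\big(p^2A(p\zeta)+Y_2(\zeta)\big)$. It is holomorphic and bounded by $1$ on $|\zeta|\leq0.3$. By \eqref{e:FY} and \eqref{e:Y1},
\begin{equation}\label{e:FA}
|F'-A_1|\lec(\vartheta+L^{-4}a)/\upsilon^2\qquad\text{for }|\zeta|\leq0.3,\ \upsilon\geq\vartheta .
\end{equation}
(For $\upsilon\leq8\vartheta$ this follows from $|F'|\lec1/\upsilon$.) In particular $|A_1|\lec aL^2$ on the chord $\upsilon=1/L$. In the part of the disc below this chord, the circular arc has harmonic measure $\lec1/L$ at points with $|\zeta|<1/L$. Since $a\geq1/T=\exp(-L)$, the two-constants theorem gives $|A_1|\lec aL^2$ at those points.

In the present coordinates, $a_{j+1}$ is the larger of $\vartheta$ and the supremum of $L^3\upsilon^2|F'|$ over $L^{-3}Q_1$. Where $\upsilon\geq\vartheta$, \eqref{e:FA} bounds this quantity by a constant times
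\[
L^3\big(L^{-6}\cdot aL^2+\vartheta+L^{-4}a\big)\lec a/L+L^3\vartheta .
\]
Where $\upsilon<\vartheta$, it is $\lec L^3\upsilon\leq L^3\vartheta$. This proves \eqref{e:iterate}.
\end{proof}

\section{Proof of the Main Theorem}

We use the cubes of David and Christ; see \cite{Chr90} or \cite[Theorem 5.1]{Azz20}. These are nested Borel partitions $\cD_k$ of $\Sigma$ such that, for a fixed $\varrho\in(0,1)$, each $Q\in\cD_k$ has a center $\zeta_Q\in\Sigma$ with
\[
\Sigma\cap B(\zeta_Q,c\varrho^k)\subseteq Q\subseteq B(\zeta_Q,C\varrho^k).
\]
The next lemma is Bourgain's argument \cite{Bou87}, with the constants tracked.

\begin{lemma}\label{l:bourgain}
If $\Omega$ is not $(t,\tau)$-balanced, then $\dim\omega\leq s-c\tau^2/\log\frac1t$.
\end{lemma}

\begin{proof}
Let $R\in\cD_k$ have $\omega(R)>0$. Translate and dilate so that $\zeta_R=0$ and $c\varrho^k=200$. If $k$ is large, then $r_\Omega\geq100$. Choose $m\sim\log\frac1t$, independent of $R$, so that the cubes $Q\in\cD_{k+m}$ now have diameter at most $t/2$. We claim that, summing over those $Q$ contained in $R$,
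\begin{equation}\label{e:tv}
\sum_Q\Big|\frac{\omega(Q)}{\omega(R)}-\frac{\sigma(Q)}{\sigma(R)}\Big|\gec\tau .
\end{equation}
Let $\mu=\frac{\sigma(R)}{\omega(R)}\omega$ and $F=\sum_Q|\mu(Q)/\sigma(Q)-1|\,\mathbf 1_Q$. The left side of \eqref{e:tv} is comparable to $\int F\,d\sigma$. Let $E$ be the set of $x\in\Sigma\cap B(0,10)$ with $\int_{B(x,r)}F\,d\sigma\leq r^s/C_2$ for all $r>0$. For $x\in E$ and $t\leq r\leq100$,
\[
\sigma(B(x,\tfrac r2))-\int_{B(x,r)}F\,d\sigma\leq\mu(B(x,r))\leq\sigma(B(x,2r))+\int_{B(x,2r)}F\,d\sigma ,
\]
so $C_2^{-1}r^s\leq\mu(B(x,r))\leq C_2r^s$. As $\Omega$ is not balanced, $\sigma(B(0,10)\setminus E)>\tau$. The weak-type maximal inequality now gives \eqref{e:tv}.

Probability vectors satisfy $\sum\sqrt{x_iy_i}\leq1-\frac18(\sum|x_i-y_i|)^2$. So for some $\ve\sim\tau^2$, and in any units,
\[
\sum_Q\sqrt{\omega(Q)\sigma(Q)}\leq\exp(-\ve)\sqrt{\omega(R)\sigma(R)} .
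\]
This also holds when $\omega(R)=0$. Fix $R_0\in\cD_k$ and iterate $n$ times. The cubes $Q\in\cD_{k+nm}$ in $R_0$ with $\omega(Q)\leq\exp(n\ve)\sigma(Q)$ have total harmonic measure $\lec_{R_0}\exp(-n\ve/2)$. The number of remaining cubes is $\lec_{R_0}\exp(-n\ve)\varrho^{-nms}$. By the Borel--Cantelli lemma, $\omega$-almost every point of $R_0$ lies in one of the remaining cubes for all large $n$. Hence $\dim\omega\leq s-\ve/(m\log\frac1\varrho)$.
\end{proof}

To prove (a), let $T=2K_2/\varphi_d(\beta)$ and take $c\leq1/(2K_2)$, so that $s_0\geq d-1/T$. If $|s-d|\leq1/T$, then $\Omega$ is not $(\exp(-T),\tau_2)$-balanced, by Lemma \ref{l:nonflat}. Lemma \ref{l:bourgain} gives
\[
s-\dim\omega\gec1/T\gec s-s_0 .
\]
If $s>d+1/T$, then Lemmas \ref{l:big} and \ref{l:bourgain} give $s-\dim\omega\gec s-d\gec s-s_0$.

To prove (b), let $T=C\beta^{-1}\log^{13}(1/\beta)$, with $C$ so large that Lemma \ref{l:plane} applies and its conclusion is false. If $|s-1|\leq1/T$, then Lemmas \ref{l:plane} and \ref{l:bourgain} give $s-\dim\omega\gec\exp(-4T)/T$. Larger values of $s$ are covered by (a). \qed

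\section{Proof of Theorem \ref{t:ex}}\label{s:ex}

The sets will be assembled from copies of a single body.

\begin{definition}
A compact set $P$ with $B(0,\frac12)\subseteq P\subseteq B(0,2)$ and boundary $S$ is a \emph{$C_0$-model} if the following hold.
\begin{itemize}
\item There is a continuous function $v$, harmonic off $P$, such that $C_0^{-1}\dist(\cdot,P)\leq v\leq C_0\dist(\cdot,P)$ on $B(0,10)$.
\item For $x\in S$ and $0<r\leq1$, the ball $B(x,r)$ contains a point at distance at least $r/C_0$ from $P$.
\end{itemize}
\end{definition}

The unit ball is a model. Our models will have $C_0$ depending only on $d$, and so will the constants in this section unless we indicate otherwise.

\begin{lemma}\label{l:model}
For every small $b>0$ there is a $C_0$-model such that, for all $x\in S$ and all $d$-planes $V$,
\begin{equation}\label{e:rough}
\sup_{y\in S\cap B(x,r)}\dist(y,V)\gec br\qquad\text{if }\exp(-cb^{-d})\leq r\leq1 .
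\end{equation}
\end{lemma}

\begin{proof}[Proof for $d=1$]
Let $n_k=100^k\lceil1/b\rceil$, $N=\lfloor1/(10b)\rfloor$ and
\[
\Theta(z)=z+b\sum_{k=1}^Nn_k^{-1}z^{-n_k}.
\]
On $|z|\geq1$ we have $|\Theta'-1|\leq\frac1{10}$, so $\Theta$ is uniformly bi-Lipschitz there. The complement $P$ of $\Theta(\{|z|>1\})$ is a model, with $v=\log|\Theta^{-1}|$ off $P$.

Take the second difference of $\theta\mapsto\Theta(\exp(i\theta))$ with step $\pi/n_k$. The $k$th term contributes $-4(b/n_k)\exp(-in_k\theta)$. Later terms contribute $0$. The earlier terms, including $z$, contribute at most $b/(4n_k)$ in modulus. On any interval of length $2\pi/n_k$ the main term takes every direction. So $S\cap B(x,C/n_k)$ does not lie within $b/(2n_k)$ of a line. This gives \eqref{e:rough} for $C/n_N\leq r\leq Cb$. For larger $r$, use that $S$ is within Hausdorff distance $b^2$ of the unit circle.
\end{proof}

\begin{proof}[Proof for $d\geq2$]
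We add bumps of size $br$ and spacing $r$, over about $b^{-d}$ scales $r$.

\smallskip
\emph{One bump.} Let
\[
\psi_0(x)=b^d\Big(|x+be|^{1-d}+\int_0^1|x+(b+\tau)e|^{1-d}\,d\tau\Big).
\]
The third difference $\sum_{j=0}^3(-1)^j\binom3j\psi_0(x+je)$ is harmonic off the segment $I=[-be,-(b+4)e]$. Multiply it by a smooth cutoff which vanishes where $\dist(x,I)\leq(b+|x|)/20$, equals $1$ where $\dist(x,I)\geq(b+|x|)/10$, and has $j$th derivatives $\lec(b+|x|)^{-j}$. The result $\psi$ is smooth and satisfies
\begin{gather}
|\nabla^j\psi(x)|\lec b^d(b+|x|)^{1-d-j}(1+|x|)^{-3},\qquad j=0,1,2,\label{e:psi1}\\
\operatorname{supp}\Delta\psi\subseteq\{|x|\leq6,\ x_{d+1}\leq-(b+|x|)/3\}.\label{e:psi2}
\end{gather}
Suppose $|x|\leq1$ and $|x_{d+1}|\leq c(b+|x|^2)$. Then $R=|x+be|\sim b+|x|$, and
\[
-\partial_{d+1}\psi=b^dR^{-d-1}\big((d-1)(x_{d+1}+b)+R^2\big)+O(b^d).
\]
So, with $W=b^d(b+|x|^2)(b+|x|)^{-d-1}$, such points satisfy
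\begin{equation}\label{e:psi3}
-\partial_{d+1}\psi\geq cW-Cb^d,\qquad|x||\nabla\psi|+|\nabla\psi|^2\lec W .
\end{equation}

\smallskip
\emph{The iteration.} Let $a>0$ be a small constant. Until it is fixed, implied constants do not depend on it. Assume $b\log\frac1b\leq a$, and put
\[
r_k=a^{k+1},\qquad\rho_k=br_k,\qquad N=\lfloor cb^{-d}\rfloor .
\]
Let $v_0$ be smooth, equal to $(1-|x|^{1-d})/(d-1)$ for $|x|\geq\frac12$, and at most $-1$ for $|x|\leq\frac12$. We construct $v_1,\dots,v_N$ so that
\begin{equation}\label{e:mk}
m_k:=\sup_{Z_k}\big||\nabla v_k|-1\big|\leq\tfrac12,\qquad\text{where }Z_k=\{|v_k|\leq\sqrt a\,\rho_k\}.
\end{equation}
Note that $m_0\lec a$.

Given $v_{k-1}$, choose a maximal set $X_k\subseteq\{v_{k-1}=0\}$ of new points such that $X_1\cup\dots\cup X_k$ is $100r_k$-separated. For $p\in X_k$, let $O_p$ be a rotation taking the direction of $\nabla v_{k-1}(p)$ to $e$. Let $\epsilon_p=1$ if $|\nabla v_{k-1}(p)|\geq1$, and $\epsilon_p=-1$ otherwise. Set
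\[
v_k(x)=v_{k-1}(x)+a\sum_{p\in X_k}\epsilon_p\,r_k\,\psi\big(O_p(x-p)/r_k\big).
\]
By \eqref{e:psi1} and the separation, for $j\leq2$,
\[
|\nabla^j(v_k-v_{k-1})(x)|\lec a\rho_k^d\big(\rho_k+\min\{r_k,\dist(x,X_k)\}\big)^{1-d-j}.
\]
Summing geometric series, we obtain for $n\geq k$
\begin{equation}\label{e:vk}
|v_n-v_{k-1}|\lec a\rho_k,\qquad|\nabla v_k-\nabla v_{k-1}|\lec a,\qquad|\nabla^2v_k|\lec a/\rho_k .
\end{equation}
In particular $Z_k\subseteq Z_{k-1}$. For $p\in X_k$, the ball $B(p,10r_k)$ is at distance at least $r_k$ from all earlier sites. So on this ball
\[
|\nabla^2v_{k-1}|\lec1+a\sum_{j<k}\rho_j^d(\rho_j+r_k)^{-d-1}\lec a/r_k .
\]
Use the coordinates $O_p(x-p)/r_k$, and divide functions by $r_k$. With $g_p=|\nabla v_{k-1}(p)|\in[\frac12,\frac32]$, we have for $|x|\leq10$
\begin{equation}\label{e:taylor}
v_{k-1}=g_px_{d+1}+O(a|x|^2),\qquad\nabla v_{k-1}=g_pe+O(a|x|).
\end{equation}

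We now verify \eqref{e:mk}. If $x\in Z_k$ and $|x|\leq1$ in these coordinates, then $|x_{d+1}|\lec\sqrt a\,(b+|x|^2)$ by \eqref{e:vk} and \eqref{e:taylor}. So \eqref{e:psi3} applies. The other sites contribute $O(b^d)$ to the gradient, and therefore
\[
|\nabla v_k|-|\nabla v_{k-1}|=\epsilon_pa\,\partial_{d+1}\psi+O(a^2W+b^d).
\]
For small $a$, this and \eqref{e:vk} give
\[
-Ca\leq\epsilon_p\big(|\nabla v_k|-|\nabla v_{k-1}|\big)\leq Cb^d .
\]
By the choice of sign, $-Ca\leq\epsilon_p(|\nabla v_{k-1}|-1)\leq m_{k-1}$ at $x$. At points farther than $r_k$ from $X_k$, the gradient changes by $O(b^d)$. Hence
\[
m_k\leq\max\{m_{k-1}+Cb^d,\ Ca\},
\]
which gives \eqref{e:mk} for $k\leq N$.

\smallskip
\emph{The model.} Let $P=\{v_N\leq0\}$ and $v=\max\{v_N,0\}$. By \eqref{e:psi2} and \eqref{e:taylor}, $v_{k-1}\leq-c\rho_k$ wherever a bump of generation $k$ fails to be harmonic. By \eqref{e:vk}, $v_N<0$ there. Thus $v$ is harmonic off $P$.

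We claim that if $n\leq N$, $0<r\leq a$ and $|v_n(x)|\leq r$, then on $B(x,10r)$ the function $v_n$ is within $Car$ of an affine function with slope in $[\frac13,2]$. If $n=0$ or $r\geq\rho_1$, use the tangent function of $v_0$ at $x$. Otherwise let $k\leq n$ be largest with $r\leq\rho_k$. Then $|v_{k-1}(x)|\leq2\rho_k$, so $x\in Z_{k-1}$. By \eqref{e:mk} and \eqref{e:vk}, the tangent function of $v_k$ at $x$ works.

The claim shows that $S=\{v_N=0\}$, that $v\sim\dist(\cdot,P)$ where $v\leq a$, and that the second condition for a model holds for $r\leq a$. For larger values, compare with $v_0$. So $P$ is a model, with constants independent of $b$.

\smallskip
\emph{Non-flatness.} Let $x\in S$ and $1\leq k\leq N$. By \eqref{e:vk} and the claim, $v_{k-1}$ has two zeros in $B(x,Cr_k)$ whose distance apart lies between $500r_k$ and $1000r_k$. By maximality, each is within $100r_k$ of a site of generation at most $k$. These two sites are distinct and less than $100r_{k-1}$ apart. So one of them, say $p$, belongs to $X_k$.

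For $|y|\leq2$ and $|y_{d+1}|\leq\frac1{10}$, we have $\psi(by)/b=|y+e|^{1-d}+O(b\log\frac1b)$. Together with \eqref{e:psi1}, \eqref{e:vk} and \eqref{e:taylor}, this gives
\[
\rho_k^{-1}v_N(p+\rho_kO_p^{-1}y)=g_py_{d+1}+\epsilon_pa|y+e|^{1-d}+O(a^2).
\]
In these coordinates $S$ therefore has a point over each $|y'|\leq1$, at height
\[
-\epsilon_pag_p^{-1}(1+|y'|^2)^{(1-d)/2}+O(a^2).
\]
Now fix $a$ small. These points do not all lie within $ca$ of a $d$-plane. So $S\cap B(x,Cr_k)$ contains a point at distance $\gec br_k$ from any given $d$-plane. As this holds for $1\leq k\leq N$, \eqref{e:rough} follows.
\end{proof}

We will read off Ahlfors regularity from the growth of a subharmonic function.

\begin{lemma}\label{l:jensen}
Let $0<\alpha\leq1$ and $s=d-1+\alpha$. Let $K\subseteq B(0,3)$ be compact, with $\diam K\sim1$. Let $w\geq0$ be continuous on $B(0,5)$, zero on $K$ and harmonic off $K$. Suppose $\sup_{B(x,r)}w\sim r^\alpha$ for $x\in K$ and $0<r\leq1$. Then $K$ is Ahlfors $s$-regular and $\Delta w\sim\cH^s|_K$. The constants depend only on $d$, those in the hypotheses, and a lower bound for $\alpha$.
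\end{lemma}

\begin{proof}
The function $w$ is subharmonic, so its mean over $\partial B(x,r)$ is also $\sim r^\alpha$. With $\mu=\Delta w$, Jensen's formula gives
\[
\int_0^r\mu(B(x,\rho))\rho^{-d}\,d\rho\sim r^\alpha .
\]
This yields $\mu(B(x,r))\lec r^s$. Consequently the integral over $[0,cr]$ is at most half the total when $c$ is small, which yields $\mu(B(x,r))\gec r^s$. A measure on $K$ with these two bounds is comparable to $\cH^s|_K$.
\end{proof}

The next lemma describes the effect of replacing a model by a cage of small copies. For $h\geq100\eta$, put
\[
\varkappa=(\eta/h)^{d-1}\quad\text{if }d\geq2,\qquad\varkappa=1/\log(h/\eta)\quad\text{if }d=1 .
\]

\begin{lemma}\label{l:cage}
Let $P$ be a model, let $h\geq100\eta$, and suppose $h/\varkappa$ is sufficiently small. Let $X$ be a maximal $h$-separated subset of $S$. Let $w\geq0$ be continuous on $B(0,10)$, zero on $X+\eta P$ and harmonic elsewhere, with $w(5e)=1$. Then
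\[
\sup_Pw\lec h/\varkappa,\qquad w(x+5\eta e)\sim h^d\eta^{1-d}\quad\text{for }x\in X .
\]
\end{lemma}

\begin{proof}
Consider an annulus with radii comparable to $\eta$ and $h$, and the radial harmonic function which is $0$ on the inner sphere and $1$ on the outer one. For the annuli and radii used below, one minus this function is $\sim\varkappa$ at radii comparable to $h$. At radius $5\eta$ the function is $\sim\varkappa(h/\eta)^{d-1}$.

The function $w$ is subharmonic, and $w\sim1$ on $|x|=5$. Let $m=\max_Pw=\max_Sw$. The maximum principle gives $w\leq m+Cv$ on $B(0,5)$. So $w\leq m+Ch$ on $B(x,4h)$ for $x\in X$. Comparison in $B(x,4h)\setminus B(x,\eta/2)$ gives $w\leq(1-c\varkappa)(m+Ch)$ on $B(x,h)$. These balls cover $S$, so $m\lec h/\varkappa$. The same comparison gives the upper bound at $x+5\eta e$.

For the lower bound, let $m'$ be the minimum of $w$ over the spheres $\partial B(x,h/4)$, $x\in X$. It is small, by the upper bound. In $B(0,5)\setminus\bigcup_XB(x,h/4)$, the maximum principle gives
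\[
w-m'\geq c\,(v-Ch)_+ .
\]
So for each $x\in X$ we have $w-m'\gec h$ at some point which is within $C'h$ of $x$ and at distance at least $h$ from $P$. Join this point to $\partial B(x,h/3)$ by a segment, with detours along the spheres of radius $h/3$ about other points of $X$. Harnack's inequality gives $w\geq m'+ch$ on $\partial B(x,h/3)$.

Comparison in $B(x,h/3)\setminus B(x,2\eta)$, for every $x\in X$, now gives $m'\geq(1-C\varkappa)(m'+ch)$. Thus $m'+ch\gec h/\varkappa$, and the same comparison gives the lower bound at $x+5\eta e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
Fix a model $P$, $s\in(d-1,d)$ and $\alpha=s-d+1$. Let $M$ be a large constant depending only on $d$, and suppose that $\eta\in(0,1)$ satisfies
\begin{equation}\label{e:param}
\Lambda:=\eta^{s-d}\geq100^dM,\qquad\ve:=M\eta^\alpha\log(M\Lambda)\leq cM^{-2}.
\end{equation}

\emph{The construction.} Put $r_n=\eta^n$ and $K_0=P$. The set $K_n$ will be a finite union of pieces $x+r_nP$ for which the balls $B(x,10r_n)$ are disjoint. Let $G_n$ be harmonic in $\{|x|<20\}\setminus K_n$, equal to $0$ on $K_n$ and to $1$ on $|x|=20$. It is continuous, since $v$ is a barrier. We will maintain
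\begin{equation}\label{e:theta}
M^{-1}\leq\theta_x:=r_n^{-\alpha}G_n(x+5r_ne)\leq M
\end{equation}
for every piece. This holds for $n=0$. By Harnack's inequality and the maximum principle,
\begin{equation}\label{e:Gn}
G_n\sim\theta_xr_n^\alpha\,v\big((\cdot-x)/r_n\big)\qquad\text{on }B(x,5r_n).
\end{equation}

For each piece define $h$ by
\[
h^d=\eta^s/\theta_x .
\]
By \eqref{e:param}, $h\geq100\eta$ and $h/\varkappa\leq\ve$. Replace the piece by $x+r_n(X+\eta P)$, with $X$ as in Lemma \ref{l:cage}. This defines $K_{n+1}$.

Let $A$ be the largest value of $G_{n+1}(x+5r_ne)$ over the pieces of $K_n$. On $K_n$ we have $G_{n+1}\lec\ve A$ by Lemma \ref{l:cage}. On $K_{n+1}$ we have $G_n\lec M\eta r_n^\alpha\leq M\ve r_n^\alpha$ by \eqref{e:Gn}. The maximum principle gives
\[
-CM\ve r_n^\alpha\leq G_{n+1}-G_n\leq C\ve A .
\]
Hence $A\leq2Mr_n^\alpha$, and by \eqref{e:param}
\begin{equation}\label{e:step}
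\|G_{n+1}-G_n\|_\infty\leq CM\ve r_n^\alpha\leq r_n^\alpha/(4M).
\end{equation}
So $G_{n+1}(x+5r_ne)$ is within a factor $2$ of $\theta_xr_n^\alpha$. By Lemma \ref{l:cage}, each child $y$ of $x$ has
\[
\theta_y\sim\theta_xh^d\eta^{1-d-\alpha}=1,
\]
with constants independent of $M$. This proves \eqref{e:theta} for $n+1$, if $M$ was chosen large.

\smallskip
\emph{The limit.} Let $K=\bigcap_n\bigcup_xB(x,3r_n)$, where $x$ runs over the centers of generation $n$. This is a Cantor set, so its complement $\Omega$ is a domain. By \eqref{e:step}, $G_n$ converges uniformly to a function $G$ which is harmonic off $K$, and
\[
\|G-G_n\|_\infty\leq\min\big\{r_n^\alpha/(2M),\ C(\Lambda)r_{n+1}^\alpha\big\}.
\]
Let $\xi\in K$. It is within $3r_{n+1}$ of a center $y$ of generation $n+1$, and $y\in x+r_nS$ for its parent $x$. For $r_{n+1}\leq r\leq8r_n$ we have $rr_n^{\alpha-1}\sim_\Lambda r^\alpha$. So \eqref{e:Gn} gives $\sup_{B(\xi,r)}G\lec_\Lambda r^\alpha$ for $r_{n+1}\leq r\leq r_n$. For $8r_{n+1}\leq r\leq8r_n$, \eqref{e:theta} at $y$ and \eqref{e:Gn} at $x$ give
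\[
\sup_{B(\xi,r)}G\geq\max\Big\{\frac{r_{n+1}^\alpha}{2M},\ c(\Lambda)r^\alpha-C(\Lambda)r_{n+1}^\alpha\Big\}\gec_\Lambda r^\alpha .
\]
By Lemma \ref{l:jensen}, $K$ is $s$-regular and $\Delta G\sim\cH^s|_K$. The constants depend only on $d$, $\Lambda$ and a lower bound for $\alpha$.

Let $g$ be the Green function of $\Omega$ with any fixed pole. By the maximum principle, $Cg-G$ and $CG-g$ are nonnegative near $K$ for some $C$. They vanish on $K$ and are harmonic off it, so they are subharmonic near $K$. Thus $\omega_\Omega$ is comparable to $\Delta G$, and so to $\cH^s|_K$.

For fixed $s$, \eqref{e:param} holds for all small $\eta$. Taking $P$ to be the unit ball proves (a).

\smallskip
\emph{Part (b).} Take $P$ from Lemma \ref{l:model}, let $\eta=\exp(-cb^{-d})$, and define $s$ by $\eta^{s-d}=100^dM$. Then $d-s\sim b^d$, and \eqref{e:param} holds for small $b$. Now $\Lambda\sim1$ and $h\sim\eta$, so the regularity constant of $K$ depends only on $d$.

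To check \eqref{e:beta}, let $\xi\in K$ and $10r_{n+1}\leq r\leq10r_n$, and let $x$ and $y$ be as above. Every point of $x+r_nS$ is within $Cr_{n+1}$ of $K$, and $\xi$ is within $Cr_{n+1}$ of $x+r_nS$. If $r\geq C'r_{n+1}/b$, then \eqref{e:rough} gives a point of $K\cap B(\xi,r)$ at distance $\gec br$ from any given $d$-plane $V$.

Suppose instead that $r<C'r_{n+1}/b$. Either $\dist(\xi,V)\geq r_{n+1}$, or $V$ meets the sphere $\partial B(y,5r_{n+1})$. This sphere lies in $B(\xi,r)$, at distance at least $2r_{n+1}$ from $K$. In both cases the left side of \eqref{e:beta} is at least $r_{n+1}\gec br$. Choosing $b$ to be a large multiple of $\beta$ proves (b).

\smallskip
\emph{Part (c).} Take the same $P$, and let $1/\eta=\lfloor\exp(cb^{-d})\rfloor$. Lemma \ref{l:jensen}, applied to $v$, shows that $S$ is $d$-regular. So for $h=C\eta$, a maximal $h$-separated subset of $S$ has at most $\eta^{-d}$ points. The $C'\eta$-neighborhood of $S$ has volume $\sim C'\eta$. For large $C'$ we can therefore enlarge this subset, within that neighborhood, to a $100\eta$-separated set $X$ with exactly $\eta^{-d}$ points.

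Let $K$ be the self-similar set with $K=X+\eta K$. For $x\in X$ and $\eta\leq r\leq1$, the ball $B(x,r)$ contains $\sim(r/\eta)^d$ points of $X$. So $K$ is $d$-regular with a constant depending only on $d$. The proof of \eqref{e:beta} in (b) applies unchanged.

Let $w$ be continuous and subharmonic on $B(0,5)$, with $0\leq w\leq1$ and $w=0$ on $K$. Put $m=\max_Sw$. As in Lemma \ref{l:cage}, $w\leq m+Cv$. Every point of $S$ is within $C\eta$ of $K$, so \eqref{e:holder}, at a large multiple of the scale $\eta$, gives $m\leq\frac12(m+C\eta)$. Hence $w\lec\eta$ on $B(x,5\eta)$ for each $x\in X$.

Iterate this estimate for the Green function with a pole outside $B(0,10)$. It is $\lec(C\eta)^n$ on $B(\xi,2\eta^n)$ for each $\xi\in K$. By Lemma \ref{l:cdc}, $\omega_\Omega(B(\xi,\eta^n))\lec(C\eta^d)^n$. The mass distribution principle gives
\[
\dim\omega_\Omega\geq d-\frac{C}{\log(1/\eta)}\geq d-C\beta^d .\qedhere
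\]
\end{proof}

\begin{thebibliography}{HLMN17}

\bibitem[AC81]{AC81} H.~W. Alt and L.~A. Caffarelli. Existence and regularity for a minimum problem with free boundary. \emph{J. Reine Angew. Math.}, 325:105--144, 1981.

\bibitem[Azz20]{Azz20} J.~Azzam. Dimension drop for harmonic measure on Ahlfors regular boundaries. \emph{Potential Anal.}, 53:1025--1041, 2020. arXiv:1811.03769.

\bibitem[Bat96]{Bat96} A.~Batakis. Harmonic measure of some Cantor type sets. \emph{Ann. Acad. Sci. Fenn. Math.}, 21:255--270, 1996.

\bibitem[Bou87]{Bou87} J.~Bourgain. On the Hausdorff dimension of harmonic measure in higher dimension. \emph{Invent. Math.}, 87:477--483, 1987.

\bibitem[CJT26]{CJT26} Y.~Cai, C.~Jeznach, and X.~Tolsa. A circular Cantor construction without dimension drop for harmonic measure. arXiv:2610.15759, 2026.

\bibitem[CT26]{CT26} Y.~Cai and X.~Tolsa. Dimension drop for harmonic measure on Ahlfors regular boundaries. arXiv:2604.21047, 2026.

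\bibitem[Car85]{Car85} L.~Carleson. On the support of harmonic measure for sets of Cantor type. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 10:113--123, 1985.

\bibitem[CHH15]{CHH15} S.~J. Chapman, D.~P. Hewett, and L.~N. Trefethen. Mathematics of the Faraday cage. \emph{SIAM Rev.}, 57:398--417, 2015.

\bibitem[Chr90]{Chr90} M.~Christ. A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral. \emph{Colloq. Math.}, 60/61:601--628, 1990.

\bibitem[Dah77]{Dah77} B.~E.~J. Dahlberg. Estimates of harmonic measure. \emph{Arch. Rational Mech. Anal.}, 65:275--288, 1977.

\bibitem[DJJ23]{DJJ23} G.~David, C.~Jeznach, and A.~Julia. Cantor sets with absolutely continuous harmonic measure. arXiv:2303.02055, 2023.

\bibitem[Dor85]{Dor85} J.~R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.}, 95:21--31, 1985.

\bibitem[GM05]{GM05} J.~B. Garnett and D.~E. Marshall. \emph{Harmonic measure}. Cambridge University Press, 2005.

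\bibitem[HLMN17]{HLMN17} S.~Hofmann, P.~Le, J.~M. Martell, and K.~Nystr\"om. The weak-$A_\infty$ property of harmonic and $p$-harmonic measures implies uniform rectifiability. \emph{Anal. PDE}, 10:513--558, 2017.

\bibitem[HW68]{HW68} R.~A. Hunt and R.~L. Wheeden. On the boundary values of harmonic functions. \emph{Trans. Amer. Math. Soc.}, 132:307--322, 1968.

\bibitem[JW88]{JW88} P.~W. Jones and T.~H. Wolff. Hausdorff dimension of harmonic measures in the plane. \emph{Acta Math.}, 161:131--144, 1988.

\bibitem[LV91]{LV91} J.~L. Lewis and A.~L. Vogel. On pseudospheres. \emph{Rev. Mat. Iberoamericana}, 7:25--54, 1991.

\bibitem[LV07]{LV07} J.~L. Lewis and A.~L. Vogel. Symmetry theorems and uniform rectifiability. \emph{Bound. Value Probl.}, 2007.

\bibitem[Mak85]{Mak85} N.~G. Makarov. On the distortion of boundary sets under conformal mappings. \emph{Proc. London Math. Soc. (3)}, 51:369--384, 1985.

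\bibitem[Pat26]{Pat26} A.~Pathak. On the dimension drop for harmonic measure on uniformly non-flat Ahlfors--David regular boundaries. arXiv:2601.16167, 2026.

\bibitem[Vol93]{Vol93} A.~L. Volberg. On the dimension of harmonic measure of Cantor repellers. \emph{Michigan Math. J.}, 40:239--258, 1993.

\bibitem[Wol95]{Wol95} T.~H. Wolff. Counterexamples with harmonic gradients in $\mathbf R^3$. In \emph{Essays on Fourier analysis in honor of Elias M. Stein}, pages 321--384. Princeton Univ. Press, 1995.

\end{thebibliography}

\end{document}
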